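\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{A necessary and sufficient condition for the permanence\\ of a class of non-monotone delay differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise permanence for a family of non-autonomous delay differential systems which includes Nicholson and Mackey--Glass models with patch structure. No recurrence in time is assumed, the coefficients may be unbounded, the delays may be infinite, and delayed harvesting is allowed. A lower reproduction number $\cR$ is attached to the linearization at zero. For strictly sublinear birth functions, the system is permanent if and only if the linear part dies out, the first generation of offspring is bounded, and $\cR>1$. These conditions remain sufficient without sublinearity, and in that case the linearization cannot decide permanence in general. For bounded coefficients the criterion is restated in terms of a differential inequality and of the growth of the linearized system. The results answer two questions of Faria, Obaya and Sanz.
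\end{abstract}

\section{Introduction}

Models for a population distributed over several patches often consist of a linear part, which accounts for deaths and migration, and of delayed birth terms which are not monotone. The best known example is the patch version of Nicholson's blowflies equation \cite{GBN,BBI}. A basic question is whether such a model is \emph{permanent}, that is, whether all its positive solutions end up between two fixed positive constants.

Faria, Obaya and Sanz \cite{FOS} considered the delay differential equations (DDEs)
\begin{equation}\label{fos}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)+\sum_{k}\beta_{ik}(t)\,h_{ik}\big(t,x_i(t-\tau_{ik}(t))\big),\quad i=1,\dots,n,
\end{equation}
with bounded coefficients and delays, and bounded nonlinearities of slope $1$ at the origin. Put $D(t)=\mathrm{diag}(d_i(t))$, $A(t)=[a_{ij}(t)]$, $B(t)=\mathrm{diag}(\sum_k\beta_{ik}(t))$ and $\one=(1,\dots,1)$. Their main result \cite[Theorem 3.3]{FOS} gives permanence if there are positive constant vectors $u,v$ and $\delta>0$ such that
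\begin{equation}\label{foscond}
[D(t)-A(t)]u\ge\delta\one,\qquad [B(t)+A(t)-D(t)]v\ge\delta\one\qquad\text{for all large }t.
\end{equation}
They left open the extension to infinite delays and to systems with delayed harvesting \cite[Remarks 3.3 and 3.4]{FOS}.

Faria \cite{F21} later allowed bounded delays in the linear part, more general birth terms and some unbounded coefficients. Amster and Bondorevsky \cite{AB} treated nonlinear instantaneous harvesting. Cooperative systems with infinite delay were studied in \cite{F16}, and the scalar Nicholson equation with delayed harvesting in \cite{Liu}. Like \eqref{foscond}, the criteria of \cite{F21,AB} are only sufficient, and they require births to exceed net losses at every large time. A single population with a season without births is thus excluded. To our knowledge, necessary and sufficient conditions for \eqref{fos} have been obtained only for recurrent environments, notably for constant coefficients \cite{FR,FOS} and for almost periodic Nicholson systems with constant delays. For the latter, Obaya and Sanz \cite{OS16,OS18} gave a characterisation by Lyapunov exponents.

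\smallskip
Here we solve the problem without recurrence, for the larger family
\begin{equation}\label{sys}
\begin{split}
x_i'(t)={}&-d_i(t)x_i(t)-H_i(t)x_i(t-\sigma_i(t))+\sum_{j=1}^n\int_{(-\infty,t]}x_j(s)\,a_{ij}(t,ds)\\
&+\sum_{j=1}^n\sum_\alpha\int_{(-\infty,t]}h_{ij\alpha}(t,s,x_j(s))\,b_{ij\alpha}(t,ds),\qquad i=1,\dots,n,\ t\ge0,
\end{split}
\end{equation}
where $\alpha$ runs over a finite set and $a_{ij}(t,\cdot)$, $b_{ij\alpha}(t,\cdot)$ are nonnegative measures. System \eqref{fos} corresponds to point masses and $H_i=0$. Theorem \ref{main} gives three conditions on the linear data which imply the permanence of \eqref{sys}. They are also necessary when the birth functions are strictly sublinear, as in the Nicholson and Mackey--Glass models. The theorem assumes no stability of the linear part, no irreducibility, and no bound or fading memory condition on the delays.

The main idea is to follow the population generation by generation, instead of over time intervals of the length of the delay. Next generation operators go back to \cite{DHM}; for time-dependent environments see \cite{Thieme,Inaba,Zhao}. The usual reproduction number is a spectral radius and measures the fastest growth. Permanence calls for a lower counterpart, which looks at the worst patch and the worst times and discards any initial period. The truncation of the nonlinearity from below is borrowed from \cite{FR,FOS}. A lower Bohl exponent, akin to condition (E) of Section 4, characterises persistence for a discrete delayed chemostat in \cite{ARC}.

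\smallskip
Section 2 introduces the hypotheses and the number $\cR$. Section 3 contains the main theorem, a formula for $\cR$, and examples. Section 4 deals with bounded coefficients. There we show that the second inequality in \eqref{foscond} becomes necessary and sufficient once $v$ is allowed to depend on $t$, and that the first one is not needed for uniform persistence.

\section{Preliminaries}

We use the maximum norm $|\cdot|$ and the componentwise order in $\R^n$, and write $v\gg0$ if all components of $v$ are positive. For $u:\R\to\R^n$ put
\[
\|u\|=\sup_{t\in\R}|u(t)|,\qquad \ell(u)=\liminf_{t\to\infty}\min_i u_i(t).
\]
Let $\chi_T$ be the indicator function of $[T,\infty)$, and $\one_T=\chi_T\one$. Vectors are identified with constant functions. Relations involving derivatives or coefficients hold almost everywhere. The following hypotheses will be considered.

\begin{itemize}
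\item[(h1)] $d_i,H_i\ge0$ are locally integrable and $\sigma_i\ge0$ is measurable. The $a_{ij}(t,\cdot)$ and $b_{ij\alpha}(t,\cdot)$ are finite nonnegative Borel measures on $(-\infty,t]$, measurable in $t$, with locally integrable total masses.
\item[(h2)] There are locally integrable $\mu_i:\R\to[0,\infty)$ such that
\[
\mu_i(t)\ge d_i(t)+H_i(t)\exp\int_{t-\sigma_i(t)}^t\mu_i(s)\,ds,\qquad t\ge0.
\]
\item[(h3)] The $h_{ij\alpha}(t,s,\xi)$ are Borel functions, locally Lipschitz in $\xi\ge0$ uniformly for $s\le t$ and $t$ in compact sets, and $h^-(\xi)\le h_{ij\alpha}(t,s,\xi)\le h^+(\xi)$. Here $h^\pm$ are continuous on $[0,\infty)$, $\bar h:=\sup h^+<\infty$, $h^-(\xi)>0$ for $\xi>0$, and $h^\pm(\xi)/\xi\to1$ as $\xi\to0^+$.
\item[(h4)] $h^+(\xi)<\xi$ for $\xi>0$.
\end{itemize}

Without harvesting, (h2) always holds, with $\mu_i=d_i$. In general it is the classical non-oscillation condition \cite{GL}; see Remark \ref{harv}. Hypothesis (h3) is essentially the one imposed in \cite{FOS}. Both (h3) and (h4) hold for $\xi e^{-c\xi}$ and $\xi/(1+c\xi^\gamma)$, $\gamma\ge1$, if $c=c(t,s)$ lies between positive constants.

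With $b_{ij}=\sum_\alpha b_{ij\alpha}$, define
\begin{gather*}
(\cA u)_i(t)=\sum_j\int u_j(s)\,a_{ij}(t,ds),\qquad (\cB u)_i(t)=\sum_j\int u_j(s)\,b_{ij}(t,ds),\\
(\cL u)_i(t)=-d_i(t)u_i(t)-H_i(t)u_i(t-\sigma_i(t))+(\cA u)_i(t).
\end{gather*}
We write \eqref{sys} as $x'=\cL x+F(x)$. Its linearization at zero is $y'=\cL y+\cB y$.

A \emph{history} at time $t_0\ge0$ is a bounded continuous function on $(-\infty,t_0]$; unless stated otherwise, $t_0=0$. Solutions are continuous on $\R$ and locally absolutely continuous on $[t_0,\infty)$. We extend $h_{ij\alpha}$ by zero to $\xi<0$. The usual contraction argument and Gronwall's inequality then give a unique global solution for each history. The same holds for the linear equation $z'=\cL z+g$ with $g$ locally integrable. Its solution with history $\phi$ is written as
\[
z=U\phi+Gg,
\]
where $U\phi$ is the solution for $g=0$ and $Gg$ is the solution for $\phi=0$.

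The first lemma is a version of a standard argument for exponential orderings \cite{ST,GL}.

\begin{lem}\label{pos}
Assume (h1), (h2). Let $z'=\cL z+g$ on $[t_0,\infty)$, with $g\ge0$ and a nonnegative history. For each $i$ with $H_i\not\equiv0$, suppose that $z_i(s)\le z_i(t_0)\exp\int_s^{t_0}\mu_i$ for $s\le t_0$. Then all the functions $z_i(t)\exp\int_{t_0}^t\mu_i$ are nondecreasing on $[t_0,\infty)$.
\end{lem}

\begin{proof}
Put $E_i(t)=\exp\int_{t_0}^t\mu_i$, $y_i=E_iz_i$ and $\gamma_i(t)=H_i(t)E_i(t)/E_i(t-\sigma_i(t))$. By (h2), $0\le\gamma_i\le\mu_i-d_i$. We have
\[
y_i'(t)=(\mu_i-d_i-\gamma_i)(t)\,y_i(t)+\gamma_i(t)\big[y_i(t)-y_i(t-\sigma_i(t))\big]+E_i(t)(\cA z+g)_i(t).
\]
On the right-hand side, substitute $y(s)=y(t_0)+\int_{t_0}^sy'$ for $s\ge t_0$. For $s\le t_0$ we know that $y(s)\ge0$, and that $y_i(s)\le y_i(t_0)$ if $H_i\not\equiv0$. We obtain a Volterra equation
\[
y'(t)=g_0(t)+\int_{t_0}^tk(t,r)y'(r)\,dr,
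\]
with $g_0\ge0$ and a nonnegative matrix $k(t,r)$ which is bounded by a locally integrable function of $t$. Its solution is the sum of the Neumann series, so $y'\ge0$.
\end{proof}

In particular, $g\ge0$ implies $Gg\ge0$. As the set of admissible initial conditions we take the cone
\[
S=\{\phi:\ \phi\ge0\ \text{ and }\ (U\phi)(t)\gg0\ \text{for all }t\ge0\}.
\]
By Lemma \ref{pos}, without harvesting $S$ is the usual set $\{\phi\ge0:\phi(0)\gg0\}$. In all cases $S$ contains every $\phi$ with $0\le\phi\le\phi(0)$ and $\phi(0)\gg0$.

The \emph{next generation operator} is $K=G\cB$. It is linear and positive. It is also causal, in the sense that $(Ku)(t)$ depends only on the values of $u$ on $(-\infty,t]$. Since $0\le F(x)\le\bar h\,\cB\one$, the solution of \eqref{sys} with history $\phi$ satisfies
\begin{equation}\label{voc}
x=U\phi+GF(x),\qquad U\phi\le x\le U\phi+\bar h\,K\one .
\end{equation}
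Thus $x(t)\gg0$ for $t\ge0$ if $\phi\in S$.

\begin{defn}
System \eqref{sys} is \textbf{uniformly persistent} if there is $m>0$ such that $\ell(x)\ge m$ for all solutions with history in $S$. It is \textbf{permanent} if, in addition, there is $M>0$ such that $\limsup_{t\to\infty}|x(t)|\le M$ for all these solutions.
\end{defn}

\begin{defn}
Suppose that $K\one$ is bounded, and put $C=\max\{1,\|K\one\|\}$. The \textbf{lower reproduction number} of \eqref{sys} is
\[
\cR=\sup_{k\ge1}\rho_k^{1/k},\qquad\text{where}\qquad \rho_k=\inf_{T\ge0}\ell(K^k\one_T),\quad k\ge0.
\]
\end{defn}

If a unit population is kept in every patch from time $T$ on, then $K^k\one_T$ is the density of its $k$th generation of descendants in the linearized model. By causality,
\begin{equation}\label{caus}
0\le K^k\one_T\le C^k\one_T .
\end{equation}

\begin{lem}\label{gen}
Assume (h1), (h2), and that $K\one$ is bounded.
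\begin{itemize}
\item[(i)] $\rho_{k+j}\ge\rho_k\rho_j$ for all $k,j\ge0$.
\item[(ii)] Suppose there are an integer $N\ge1$ and $\theta>1$ such that the componentwise maximum $W_T=\max_{1\le j\le N}K^j\one_T$ satisfies $\ell(W_T)\ge\theta$ for every $T\ge0$. Then $\cR>1$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $T\ge0$ and $\gamma\in(0,1)$. For each $j\ge0$,
\begin{equation}\label{shift}
K^j\one_T\ge\gamma\rho_j\one_{T'}\qquad\text{for all sufficiently large }T'.
\end{equation}
Applying $K^k$, we get $\ell(K^{k+j}\one_T)\ge\gamma\rho_j\rho_k$, and (i) follows.

For (ii), note that $W_T\le C^{N-1}K\one_T$ by \eqref{caus}. Hence $\rho_1>0$, and by (i) all $\rho_k$ are positive. Let $k\ge N$. By \eqref{shift}, there is one $T'$ such that $K^k\one_T\ge\gamma\rho_{k-j}K^j\one_{T'}$ for all $j=1,\dots,N$. Therefore $K^k\one_T\ge\gamma\,(\min_{1\le j\le N}\rho_{k-j})\,W_{T'}$, and so
\[
\rho_k\ge\theta\min_{1\le j\le N}\rho_{k-j}.
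\]
By induction, $\rho_k\ge\theta^{\lfloor k/N\rfloor}\min_{0\le j<N}\rho_j$, which exceeds $1$ for large $k$.
\end{proof}

\section{Permanence for a class of non-monotone and non-autonomous DDEs}

The following conditions involve only the linear operators $\cL$ and $\cB$:
\begin{itemize}
\item[(P1)] $(U\phi)(t)\to0$ as $t\to\infty$, for every $\phi\in S$;
\item[(P2)] $K\one$ is bounded;
\item[(P3)] $\cR>1$.
\end{itemize}
Without harvesting, Lemma \ref{pos} shows that it suffices to check (P1) for $\phi=\one$. We now state the main theorem.

\begin{thm}\label{main}
Assume (h1)--(h3).
\begin{itemize}
\item[(i)] If (P1)--(P3) hold, then \eqref{sys} is permanent.
\item[(ii)] If \eqref{sys} is permanent, then (P1) and (P2) hold. If (h4) is satisfied, then (P3) holds too.
\end{itemize}
In particular, under (h1)--(h4), system \eqref{sys} is permanent if and only if (P1)--(P3) hold.
\end{thm}

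\begin{proof}
Steps 1--4 prove (i), and Steps 5 and 6 prove (ii).

\medskip
\emph{Step 1. Choice of constants.} Assume (P1)--(P3). Take $k\ge1$, $p\in(0,1)$ and $\theta>1$ with $p^k\rho_k>\theta$, and put $L=\bar hC+1$. By (h3), there is $r>0$ such that
\begin{equation}\label{trunc}
h^-(\xi)\ge p\min\{\xi,r\}\qquad\text{for }0\le\xi\le L.
\end{equation}
Put $m=rC^{-k}$. None of these constants depends on the solution.

Let $x$ be a solution with history in $S$. By \eqref{voc} and (P1), there is $T_0\ge0$ such that $x\le L\one$ on $[T_0,\infty)$. It remains to prove that $\ell(x)\ge m$.

\medskip
\emph{Step 2.} We claim that, for $T_0\le T\le t$ and $0<c\le m$,
\begin{equation}\label{claim}
x\ge c\one\ \text{ on }[T,t]\quad\Longrightarrow\quad x(t)\ge c\,p^k(K^k\one_T)(t).
\end{equation}
Let $w^j=c\,p^jK^j\one_T$ for $0\le j\le k$. By \eqref{caus}, $0\le w^j\le r\one_T$. We show by induction that $w^j\le x$ on $(-\infty,t]$. This is clear for $j=0$. If it holds for some $j<k$, then $h^-(x_i(s))\ge p\,w_i^j(s)$ for all $i$ and all $s\le t$: for $s\ge T$ this follows from \eqref{trunc}, and for $s<T$ the right-hand side vanishes. Hence $F(x)\ge p\,\cB w^j$ on $[0,t]$. By \eqref{voc}, $x\ge pKw^j=w^{j+1}$ on $(-\infty,t]$.

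\medskip
\emph{Step 3. The solution is bounded away from zero.} Choose $T_1>T_0$ such that $p^kK^k\one_{T_0}\ge\theta\one$ on $[T_1,\infty)$. Then choose $c\in(0,m]$ such that $x\gg c\one$ on $[T_0,T_1]$. Suppose there is a first time $t>T_1$ at which some component of $x$ equals $c$. Then \eqref{claim} gives $x(t)\ge\theta c\one$, a contradiction. Hence $\ell(x)\ge c>0$.

\medskip
\emph{Step 4. The bound is uniform.} Let $0<c<\min\{\ell(x),m\}$. Then $x\ge c\one$ on $[T,\infty)$ for some $T\ge T_0$, and \eqref{claim} yields $\ell(x)\ge c\,p^k\rho_k\ge\theta c$. Therefore $\ell(x)\ge\theta\min\{\ell(x),m\}$. Since $\theta>1$ and $\ell(x)>0$, this forces $\ell(x)>m$, and (i) is proved.

\medskip
\emph{Step 5. Necessity of (P1) and (P2).} From now on, suppose that \eqref{sys} is permanent, with bounds $m$ and $M$. Let $\phi\in S$ and $\lambda>0$. By \eqref{voc}, the solution with history $\lambda\phi$ lies above $\lambda U\phi\ge0$. So $\limsup_{t\to\infty}|(U\phi)(t)|\le M/\lambda$ for all $\lambda>0$, which gives (P1).

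The solution $x$ with history $\one$ lies between two positive constants on the whole of $\R$. Hence $F(x)\ge c\,\cB\one$ for some $c>0$. It follows that $cK\one\le x$, which gives (P2).

\medskip
\emph{Step 6. Necessity of (P3).} Assume also (h4), and put $\eps=m/4$. Since $h^+$ is continuous and bounded, there is $q\in(0,1)$ with $h^+(\xi)\le q\xi$ for $\xi\ge\eps$. Together with (h4), this gives
\begin{equation}\label{tangent}
h^+(\xi)\le q\xi+(1-q)\eps\qquad\text{for all }\xi\ge0.
\end{equation}
Let $L_1=\|U\one\|+\bar hC$, and choose $N\ge1$ with $q^NL_1\le\eps$. We verify the hypothesis of Lemma \ref{gen}(ii) for this $N$.

Fix $T\ge0$. For $\delta\in(0,1]$, let $x$ be the solution with history $\delta\one$, and put
\[
w=\chi_Tx,\qquad\kappa=\sup_{s\le T}|x(s)|.
\]
By \eqref{voc}, $w\le L_1\one_T$. By (h4) and Gronwall's inequality, $\kappa\to0$ as $\delta\to0$. Using \eqref{tangent} for $s\ge T$ and (h4) for $s<T$, we get
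\[
h^+(x_i(s))\le q\,w_i(s)+(1-q)\eps\chi_T(s)+\kappa\qquad\text{for all }i\text{ and }s\in\R .
\]
With $\kappa'=\delta\|U\one\|+C\kappa$, formula \eqref{voc} now gives
\[
w\le qKw+(1-q)\eps K\one_T+\kappa'\one .
\]
Iterating this inequality $N$ times, we obtain
\[
w\le q^NK^Nw+\eps\sum_{j=1}^N(1-q)q^{j-1}K^j\one_T+NC^N\kappa'\one
\le2\eps\,W_T+NC^N\kappa'\one .
\]
Hence $m\le\ell(w)\le2\eps\,\ell(W_T)+NC^N\kappa'$. Letting $\delta\to0$, we conclude that $\ell(W_T)\ge2$. As $T$ is arbitrary and $N$ does not depend on $T$, Lemma \ref{gen}(ii) gives $\cR>1$.
\end{proof}

Thus (P1)--(P3) is the weakest assumption on $\cL$ and $\cB$ which guarantees permanence for all nonlinearities allowed by (h3). The next example shows that (h4) cannot be dropped from the equivalence, and that $\cR$ cannot be replaced by a Lyapunov exponent.

\begin{exmp}\label{ex1}
Consider $x'=-x+\beta(t)h(x(t))$, where $\beta=1/2$ on the intervals $[j^3,j^3+j]$, $j=1,2,\dots$, and $\beta=2$ elsewhere. Conditions (P1) and (P2) hold. Since $(K^k\one_T)(j^3+j)\to2^{-k}$ as $j\to\infty$, we have $\cR\le1/2$. For $h(\xi)=\xi e^{-\xi}$ the equation is therefore not permanent, although its linearization $y'=(\beta(t)-1)y$ has Lyapunov exponent $1$.

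Now take $h(\xi)=\min\{\xi+2\xi^2,3\}$, which has the same linearization. While $x\le1$ we have $x'\ge(\beta-1)x$, so every positive solution reaches $[1,\infty)$. From then on $x'=-x+3\beta$ and $x\ge1$. This equation is permanent.
\end{exmp}

\begin{rmk}\label{harv}
With delayed harvesting, the initial conditions have to be restricted. If the solutions with histories $\lambda\phi$ are nonnegative for all $\lambda>0$, then \eqref{voc} implies $U\phi\ge0$. So, apart from the strict inequality in its definition, $S$ is the largest cone on which the model makes sense. If $d_i\le\bar d_i$, $H_i\le\bar H_i$ and $\sigma_i\le\bar\sigma_i$, with $\bar\sigma_i>0$, then (h2) holds with $\mu_i=\bar d_i+1/\bar\sigma_i$, provided that
\begin{equation}\label{oneovere}
\bar H_i\,\bar\sigma_i\,e^{\bar d_i\bar\sigma_i}\le1/e .
\end{equation}
For $z'=-dz-Hz(t-\sigma)$ with constant coefficients this is sharp: if \eqref{oneovere} fails, then all solutions oscillate \cite{GL} and $S$ is empty.
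\end{rmk}

We next give a formula for $\cR$ of Collatz--Wielandt type. It requires the remote past to be forgotten:
\begin{itemize}
\item[(F)] every solution of $z'=\cL z$, with any initial time and any history, tends to zero, and $K(\one-\one_T)(t)\to0$ as $t\to\infty$ for every $T\ge0$.
\end{itemize}
A \emph{test function} is a bounded continuous function $v:\R\to[0,\infty)^n$ which is locally absolutely continuous on some interval $[t_0,\infty)$ and has $\ell(v)>0$.

\begin{prop}\label{cw}
Assume (h1), (h2), (P2) and (F). Then $\cR$ is the supremum of the numbers $\theta>0$ for which some test function satisfies
\begin{equation}\label{test}
v'\le\cL v+\theta^{-1}\cB v\qquad\text{for large }t,
\end{equation}
with the convention $\sup\emptyset=0$.
\end{prop}

\begin{proof}
Suppose that \eqref{test} holds on $[t_0,\infty)$. Let $z$ solve $z'=\cL z$ on $[t_0,\infty)$ with $z=v$ on $(-\infty,t_0]$. Then $z\to0$, and
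\[
v=z+G\big(\chi_{t_0}(v'-\cL v)\big)\le z+\theta^{-1}Kv.
\]
By (P2) and (F), the operator $K$ preserves the class of bounded functions which tend to zero. So, for all $k$ and $T$, as $t\to\infty$,
\[
v\le\theta^{-k}K^kv+o(1)\le\theta^{-k}\|v\|\,K^k\one_T+o(1).
\]
Hence $\rho_k\ge\theta^k\ell(v)/\|v\|$ for all $k$, and $\cR\ge\theta$.

Conversely, let $0<\theta<\cR$. By Theorem \ref{main}(i), the system with measures $b_{ij}/\theta$ and nonlinearity $\xi e^{-\xi}$ is permanent. Its solution with history $\one$ is a test function satisfying \eqref{test}.
\end{proof}

\begin{rmk}
Suppose that there is no harvesting and that the delays are bounded; the coefficients may be unbounded. Then (P1) implies (F). Indeed, by Lemma \ref{pos} every solution of $z'=\cL z$ is dominated by a multiple of $U\one$, and $K(\one-\one_T)$ is such a solution for large $t$.

For a constant $v\gg0$, inequality \eqref{test} reads $B(t)v\ge\theta[D(t)-A(t)]v$, where $A(t)$ and $B(t)$ are the matrices of total masses. With $\theta>1$, this is hypothesis (H5*) of \cite{F21}. The main permanence theorem of that paper concerns an exponentially stable linear part and bounded birth terms, for which (P1) and (P2) hold. For systems of the form \eqref{sys}, it is therefore the case of constant test functions.
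\end{rmk}

\begin{exmp}\label{ex2}
Consider the scalar Nicholson equation
\begin{equation}\label{scalar}
x'(t)=-d(t)x(t)+\beta(t)x(t-\tau(t))e^{-x(t-\tau(t))},
\end{equation}
with $d,\beta\ge0$ locally integrable, and put $P(t)=(K\one)(t)=\int_0^te^{-\int_s^td}\,\beta(s)\,ds$. We claim that \emph{\eqref{scalar} is permanent for every measurable delay $\tau\ge0$ with $t-\tau(t)\to\infty$ if and only if}
\[
\int_0^\infty d(t)\,dt=\infty\qquad\text{\emph{and}}\qquad 1<\liminf_{t\to\infty}P(t)\le\limsup_{t\to\infty}P(t)<\infty .
\]
The divergence of the integral is (P1), and the boundedness of $P$ is (P2). Under these conditions $K\one_T-P\to0$ for each $T$. Hence $\cR\ge\rho_1=\liminf P$ for every such delay, which proves sufficiency.

For necessity, choose $0=t_0<t_1<\cdots$ with $P(t_j)\to\liminf P$ and $\int_{t_j}^{t_{j+1}}d\to\infty$. Let $t-\tau(t)=t_j$ on $[t_j,t_{j+1})$. For bounded $w\ge0$ we have $(Kw)(t_{j+1})\le P(t_{j+1})w(t_j)+o(1)$. By induction $\rho_k\le\rho_1^k$, so $\cR=\liminf P$ for this delay, and Theorem \ref{main}(ii) applies.

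For instance, if $d=1$ and $\beta(t)=b(1+\sin t)$, the exact condition is $b>2+\sqrt2$. The pointwise criteria of \cite{FOS,F21,AB} do not apply for any value of $b$.
\end{exmp}

\section{Sharp criteria for systems with bounded coefficients}

In this section we add the following hypothesis, which still allows infinite delays.
\begin{itemize}
\item[(h5)] The functions $d_i,H_i$ and the total masses of $a_{ij}(t,\cdot)$, $b_{ij}(t,\cdot)$ are bounded. As $t\to\infty$, we have $t-\sigma_i(t)\to\infty$ and $(a_{ij}+b_{ij})(t,(-\infty,T])\to0$ for every $T$.
\end{itemize}
We start with a result of Bohl--Perron type.

\begin{lem}\label{bp}
Assume (h1), (h2), (h5).
\begin{itemize}
\item[(i)] Suppose that $G\one_T$ is bounded for some $T\ge0$. If $g(t)\to0$, then every solution of $z'=\cL z+g$, with any initial time and history, tends to zero. Consequently, $G\one$ is bounded, and (P1), (P2), (F) hold.
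\item[(ii)] The assumption of (i) holds if $\cL u\le-\delta\one$ for large $t$, for some constant $u\gg0$ and $\delta>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $(\cL z)(t)=\int\Lambda(t,ds)z(s)$, and let $\nu(t,\cdot)$ be the sum of the total variation measures of the entries of $\Lambda(t,\cdot)$. By (h5), $\nu(t,\R)\le\bar\nu$ for some constant $\bar\nu$, and $\nu(t,(-\infty,s])\to0$ for each $s$.

Fix $\eps>0$ and an integer $N\ge1/\eps$. Take $s_0$ larger than $T$ and the initial time, with $|g|\le\eps$ on $[s_0,\infty)$. Then take $s_1,\dots,s_N$ such that $s_{j+1}\ge s_j+1$ and $\nu(t,(-\infty,s_j])\le\eps$ for $t\ge s_{j+1}$. Let $\psi$ be the continuous piecewise linear function with $\psi(s_j)=j/N$, equal to $0$ before $s_0$ and to $1$ after $s_N$. Then $\psi z=Gf$, where $f=0$ before $s_0$ and
\[
f(t)=\psi(t)g(t)+\psi'(t)z(t)+\int\big(\psi(t)-\psi(s)\big)\Lambda(t,ds)z(s),\qquad t\ge s_0 .
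\]
For each $t$, we have $0\le\psi(t)-\psi(s)\le2\eps$ for all $s\le t$ outside a set of $\nu(t,\cdot)$-measure at most $\eps$. With $Z(t)=\sup_{s\le t}|z(s)|$, it follows that $|f(t)|\le\eps[1+(2+2\bar\nu)Z(t)]$. Since $G$ is positive and causal,
\[
|z(t)|\le\eps\,\|G\one_T\|\,\big[1+(2+2\bar\nu)Z(t)\big],\qquad t\ge s_N .
\]
Taking one small $\eps$, we see that $z$ is bounded. Letting $\eps\to0$, we then get $z\to0$. The remaining assertions follow by taking $g=0$, $g=\one-\one_T$ and $g=\cB(\one-\one_{T'})$ for $T'\ge0$, since $\cB\one$ is bounded.

(ii) Suppose that the inequality holds on $[T,\infty)$, and let $z$ solve $z'=\cL z$ with history $u$ at time $T$. By Lemma \ref{pos}, $z\ge0$. Hence $u=z+G(-\chi_T\cL u)\ge\delta\,G\one_T$.
\end{proof}

In particular, the first inequality in \eqref{foscond} implies that $G\one$ is bounded. The second one is condition (iv) below with a constant $v$.

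\begin{thm}\label{bdd}
Assume (h1)--(h5), and that $G\one$ is bounded. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{sys} is permanent;
\item[(ii)] at least one solution with history in $S$ satisfies $\ell(x)>0$;
\item[(iii)] $\cR>1$;
\item[(iv)] there are a test function $v$ and $\eta>0$ such that $v'\le\cL v+\cB v-\eta\one$ for large $t$.
\end{itemize}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) do not require (h4).
\end{thm}

\begin{proof}
By Lemma \ref{bp}, (P1), (P2) and (F) hold. Since $\cB v$ is bounded, (iv) gives \eqref{test} for some $\theta>1$, and Proposition \ref{cw} yields (iii). Theorem \ref{main} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

Assume (ii). The solution $x$ is bounded by \eqref{voc}, and $x\ge c\one$ on $[T,\infty)$ for some $c,T>0$. Take $q\in(0,1)$ with $h^+(\xi)\le q\xi$ for $\xi\ge c$. Then $F(x)\le q\,\cB x+g$, where $g=\bar h\,\cB(\one-\one_T)\to0$. Choose $\eps>0$ with $\eps\|G\one\|\le(1-q)c$, and put $v=x-\eps G\one_T$. Then $v\ge qx$ on $\R$, so $v$ is a test function. For $t\ge T$,
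\[
v'-\cL v=F(x)-\eps\one\le\cB v+g-\eps\one .
\]
Hence (iv) holds with $\eta=\eps/2$.
\end{proof}

Fading memory is needed for (ii)$\Rightarrow$(i). For example, all positive solutions of $x'(t)=-x(t)+2x(0)e^{-x(0)}$ have positive limits, but these limits are not bounded away from zero.

\begin{rmk}
Birth terms $\beta(t)\,h\big(t,\int x_j(s)\,\pi(t,ds)\big)$, with $\pi(t,\cdot)$ a probability measure, are also considered in \cite{FOS}. Theorem \ref{bdd} holds for them with $b=\beta\pi$, provided that $\pi(t,(-\infty,T])\to0$ for all $T$. Only two changes are needed. In Step 1 of the proof of Theorem \ref{main}, enlarge $T_0$ so that the averages $\int x_j\,d\pi$ are at most $L$ for $t\ge T_0$; in Step 2, apply \eqref{trunc} to these averages. In the proof of (ii)$\Rightarrow$(iv), the averages are eventually at least $\ell(x)/2$, so $F(x)\le q\,\cB x$ for large $t$ and some $q<1$.
\end{rmk}

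For constant coefficients the criterion is algebraic and does not depend on the delays. This extends the characterisation in \cite[Theorem 4.2(i)]{FOS} to infinite delays and harvesting.

\begin{cor}\label{const}
Assume (h1)--(h5). Suppose that the matrices $D=\mathrm{diag}(d_i+H_i)$, $A=[a_{ij}(t,\R)]$ and $B=[b_{ij}(t,\R)]$ do not depend on $t$, and that $B\one\gg0$. Then \eqref{sys} is permanent if and only if there are vectors $u,v\gg0$ such that
\[
(D-A)u\gg0\qquad\text{and}\qquad(B+A-D)v\gg0 .
\]
\end{cor}

\begin{proof}
Sufficiency follows from Lemma \ref{bp} and Theorem \ref{bdd}. Suppose that the system is permanent. By (P2) and $B\one\gg0$, the function $G\one$ is bounded, so Lemma \ref{bp}(i) applies. A vector in the kernel of $D-A$ is a constant solution of $z'=\cL z$, so $D-A$ is invertible. If $g(t)\to g_\infty$, then $Gg-(D-A)^{-1}g_\infty$ solves $z'=\cL z+g-g_\infty$, and thus $Gg\to(D-A)^{-1}g_\infty$. It follows that $(D-A)^{-1}$ is a nonnegative matrix, and $u=(D-A)^{-1}\one\gg0$.

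Using (h5), it also follows that $K^k\one_T\to Q^k\one$, where $Q=(D-A)^{-1}B$. By (P3), $Q^k\one\gg\one$ for some $k\ge1$. Then $w=\sum_{j=0}^{k-1}Q^j\one$ satisfies $Qw\gg w\gg0$. For small $\eps>0$ we have $v:=Qw-\eps u\ge w$, and $(D-A)v=Bw-\eps\one\ll Bv$.
\end{proof}

\begin{exmp}
Let $d,H,\sigma,\beta>0$ with $H\sigma e^{d\sigma}\le1/e$, and let $t-\tau(t)\to\infty$. By Remark \ref{harv} and Corollary \ref{const}, the equation
\[
x'(t)=-dx(t)-Hx(t-\sigma)+\beta x(t-\tau(t))e^{-x(t-\tau(t))}
\]
is permanent in $S$ if and only if $\beta>d+H$.
\end{exmp}

Finally, we return to the setting of \eqref{fos}, with distributed delays allowed. Let $y(\cdot,s)$ be the solution of $y'=\cL y+\cB y$ with history $\one$ at time $s$, and consider the condition
\begin{itemize}
\item[(E)] there are $c,\lambda>0$ and $s_0\ge0$ such that $y(t,s)\ge c\,e^{\lambda(t-s)}\one$ for $t\ge s\ge s_0$.
\end{itemize}

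\begin{thm}\label{bohl}
Assume (h1), (h3), (h5). Suppose that $H_i=0$, that $b_{ij}=0$ for $j\ne i$, and that all the measures $a_{ij}(t,\cdot)$, $b_{ii}(t,\cdot)$ are supported in $[t-\tau,t]$, for some $\tau>0$.
\begin{itemize}
\item[(a)] Condition (iv) of Theorem \ref{bdd} implies (E).
\item[(b)] If (E) holds, then \eqref{sys} is uniformly persistent, whether or not its solutions are bounded.
\item[(c)] If $G\one$ is bounded and (h4) holds, then \eqref{sys} is permanent if and only if (E) holds.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $w(t)=e^{\lambda t}v(t)$. For small $\lambda>0$ and large $t$,
\[
w'-\cL w-\cB w\le e^{\lambda t}\big[\lambda v+(1-e^{-\lambda\tau})(\cA+\cB)v-\eta\one\big]\le0 .
\]
Moreover, $e^{-\lambda s}w/\|v\|\le\one$ on $(-\infty,s]$. By Lemma \ref{pos}, applied with $\cA+\cB$ in place of $\cA$, we get $y(t,s)\ge e^{\lambda(t-s)}v(t)/\|v\|$ for $t\ge s$ and $s$ large. This gives (E).

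(b) Let $d_i\le\bar d$ for all $i$, and choose $N>\tau$ with $ce^{\lambda(N-\tau)}\ge3$. Define $y^p(\cdot,s)$ like $y(\cdot,s)$, with $p\cB$ in place of $\cB$. Since the coefficients are bounded, Gronwall's inequality gives $p\in(0,1)$ and $Y\ge1$ such that, for all $s\ge s_0$,
\[
y^p(\cdot,s)\ge2\cdot\one\ \text{ on }[s+N-\tau,s+N],\qquad e^{-\bar dN}\one\le y^p(\cdot,s)\le Y\one\ \text{ on }[s,s+N].
\]
Take $r>0$ with $h^-(\xi)\ge p\xi$ on $[0,r]$, and put $\eps_0=re^{-\bar d\tau}/Y$.

Let $x$ be a solution with history in $S$. Let $s\ge\max\{s_0,\tau\}$ and $\eps\in(0,\eps_0]$ be such that $x\ge\eps\one$ on $[s-\tau,s]$. We claim that $x\ge\eps y^p(\cdot,s)$ on $[s,s+N]$. Put $w_i=(\eps y_i^p-x_i)^+$. If $w_i(t)>0$ for some $t\in[s,s+N]$, then $x_i(t)<re^{-\bar d\tau}$. Since $x_i'\ge-\bar dx_i$, this implies $x_i\le r$ on $[t-\tau,t]$ (an observation also used in \cite{AB}), and so $F_i(x)(t)\ge p(\cB x)_i(t)$. As $w_i'=0$ almost everywhere on the set where $w_i=0$, we obtain $w'\le(\cA+p\cB)w$ on $[s,s+N]$. But $w=0$ on $[s-\tau,s]$, so Gronwall's inequality proves the claim.

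By iteration, $x\ge\min\{2^j\eps,\eps_0\}\one$ on $[s+jN-\tau,s+jN]$ for all $j\ge0$. Applying the claim once more, we get $\ell(x)\ge\eps_0e^{-\bar dN}$, a bound which does not depend on $x$.

(c) Permanence implies (E) by Theorem \ref{bdd} and (a). Conversely, (E) gives uniform persistence by (b), and the upper bound follows from \eqref{voc} and Lemma \ref{bp}.
\end{proof}

\begin{rmk}
By (a) and (b), the second inequality in \eqref{foscond} alone implies the uniform persistence of \eqref{fos}. In \cite[Theorems 3.3 and 3.4]{FOS} the system is required to be dissipative. This requirement is lifted in \cite{F21} when $\liminf_{\xi\to\infty}h^-(\xi)>0$, a condition which the Nicholson nonlinearity does not satisfy. Part (c) is the counterpart, for environments without recurrence, of the linearization principle of \cite{OS16,OS18}. Example \ref{ex1} shows that the uniformity in $s$ in (E) is essential.
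\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} P. Amster, M. Bondorevsky, On persistence of a Nicholson-type system with multiple delays and nonlinear harvesting, arXiv:2112.05713.

\bibitem{ARC} P. Amster, M. Rodr\'iguez Cartabia, A discrete one-species chemostat model with delayed response in the growth and non-constant supply, arXiv:2512.15785.

\bibitem{BBI} L. Berezansky, E. Braverman, L. Idels, Nicholson's blowflies differential equations revisited: main results and open problems, \emph{Appl. Math. Model.} 34 (2010), 1405--1417.

\bibitem{DHM} O. Diekmann, J.A.P. Heesterbeek, J.A.J. Metz, On the definition and the computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous populations, \emph{J. Math. Biol.} 28 (1990), 365--382.

\bibitem{F16} T. Faria, Persistence and permanence for a class of functional differential equations with infinite delay, \emph{J. Dynam. Differential Equations} 28 (2016); arXiv:1504.04591.

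\bibitem{F21} T. Faria, Permanence for nonautonomous differential systems with delays in the linear and nonlinear terms, \emph{Mathematics} 9 (2021), 263; arXiv:2010.04102.

\bibitem{FOS} T. Faria, R. Obaya, A.M. Sanz, Asymptotic behaviour for a class of non-monotone delay differential systems with applications, \emph{J. Dynam. Differential Equations} 30 (2018), 911--935; arXiv:1607.05033.

\bibitem{FR} T. Faria, G. R\"ost, Persistence, permanence and global stability for an $n$-dimensional Nicholson system, \emph{J. Dynam. Differential Equations} 26 (2014), 723--744.

\bibitem{GBN} W.S.C. Gurney, S.P. Blythe, R.M. Nisbet, Nicholson's blowflies revisited, \emph{Nature} 287 (1980), 17--21.

\bibitem{GL} I. Gy\H{o}ri, G. Ladas, \emph{Oscillation Theory of Delay Differential Equations with Applications}, Clarendon Press, Oxford, 1991.

\bibitem{Inaba} H. Inaba, On a new perspective of the basic reproduction number in heterogeneous environments, \emph{J. Math. Biol.} 65 (2012), 309--348.

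\bibitem{Liu} B. Liu, Global dynamic behaviors for a delayed Nicholson's blowflies model with a linear harvesting term, \emph{Electron. J. Qual. Theory Differ. Equ.} 2013, No. 45, 1--13.

\bibitem{OS16} R. Obaya, A.M. Sanz, Uniform and strict persistence in monotone skew-product semiflows with applications to non-autonomous Nicholson systems, \emph{J. Differential Equations} 261 (2016), 4135--4163.

\bibitem{OS18} R. Obaya, A.M. Sanz, Is uniform persistence a robust property in almost periodic models? A well-behaved family: almost periodic Nicholson systems, \emph{Nonlinearity} 31 (2018); arXiv:1709.07692.

\bibitem{ST} H.L. Smith, H.R. Thieme, Monotone semiflows in scalar non-quasi-monotone functional differential equations, \emph{J. Math. Anal. Appl.} 150 (1990), 289--306.

\bibitem{Thieme} H.R. Thieme, Spectral bound and reproduction number for infinite-dimensional population structure and time heterogeneity, \emph{SIAM J. Appl. Math.} 70 (2009), 188--211.

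\bibitem{Zhao} X.-Q. Zhao, Basic reproduction ratios for periodic compartmental models with time delay, \emph{J. Dynam. Differential Equations} 29 (2017), 67--82.

\end{thebibliography}

\end{document}
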